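\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Femtosecond Nanometer Focus for Many-Electron Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that linear electron optics can reassemble a
many-electron pulse from a laser-triggered tip after its Coulomb
explosion. The results hold for the exact $N$-electron Schr\"odinger
equation and for arbitrary bunch shapes. For a static Penning field we
bound the refocused radius in terms of the initial radius and energy
alone. A bunch of 200 electrons with an rms radius of 50\,nm and an
internal energy of 3\,eV per electron expands to micrometers and
returns to less than 175\,nm, which at 1\,keV corresponds to less than
10\,fs rms. For long flight times we determine the limiting position
distribution at the focus: the Coulomb blur grows only as the logarithm
of the flight time, and this rate is attained.
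\end{abstract}

\maketitle

Sharp metal tips driven by femtosecond lasers confine electron emission
in both space and time. Hommelhoff, Sortais, Aghajani-Talesh and
Kasevich reported pulses shorter than 70\,fs, with less than one
electron per pulse from a 2\,nm emission site and about 200 electrons
per pulse from a tip of $1\,\mu$m radius \cite{Hommelhoff}.
Sub-femtosecond bursts have since been measured at the tip
\cite{Kim,Dienstbier}. At a distant sample, tip-based microscopes reach
sub-nanometer spots and 200\,fs durations at low charge \cite{Feist},
and attosecond structure has been imprinted on 290\,fs pulses of about
two electrons \cite{Tachibana}.

At higher charge, however, Coulomb repulsion destroys the confinement
\cite{Cook,Bach}. Its effects are strong already for two electrons
\cite{Haindl,Meier} and have been resolved for up to nine
\cite{DiGiulio}. Linear optics can reverse the expansion of a uniformly
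charged ellipsoid \cite{Luiten,Oudheusden}, but this is a mean-field
result for one shape. The forces between individual electrons are
usually regarded as an irreversible loss of brightness and are treated
by statistical models or by simulation \cite{Jansen,Maxson,Gordon}.

Imaging with many electrons per pulse requires knowing how much of the
confinement can be recovered away from the tip. Here we obtain two
answers, neither of which assumes a mean field or a bunch shape: an
explicit bound on the refocused radius, Eq.~(\ref{eq:bound}), and the
exact law for long flights, Eq.~(\ref{eq:law}). To our knowledge both
are new. The first builds on the relation between field energy and rms
emittance \cite{Sacherer,Wangler}, on pseudoconformal decay estimates
\cite{Ginibre,Illner}, and on the Lieb--Narnhofer inequality
\cite{Lieb}. The second builds on Dollard's logarithmic Coulomb phase
\cite{Dollard}. The closest earlier work we know is by Carles, who
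derived a logarithmic phase at a focus of a one-dimensional nonlinear
Schr\"odinger equation \cite{Carles}, and by Carles, Mauser and
Stimming, who studied harmonic focusing in the Hartree equation and
treated the critical Coulomb case formally \cite{CMS}.

The physical picture is as follows. The explosion gives each electron
an unpredictable velocity $v_i$, after which the electron stays close
to the line $x_i=v_it$. The remaining forces fall off as $t^{-2}$, so
the departure from this line grows as $\ln t$. A linear relay brings
all such lines to one point at one time, whatever the $v_i$ are. Only
the departure should therefore blur the image. This picture is not a
proof, because close encounters can occur in flight and the electrons
crowd together again at the focus. The derivations below control both
effects.

We consider $N\ge2$ nonrelativistic electrons that leave the gun at
$t=0$. Emission and acceleration enter only through the state at that
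time. Positions $X=(x_1,\dots,x_N)$ and momenta $P$ are measured from a
classical reference trajectory, which separates exactly in linear
fields \cite{Dobson}. The Hamiltonian is
\begin{equation}
H=\frac{P^2}{2m}+\frac m2\,X\cdot K(t)X+U(X),
\label{eq:H}
\end{equation}
where $U(X)=\sum_{i<j}\alpha/|x_i-x_j|$ and
$\alpha=e^2/4\pi\epsilon_0=1.44$\,eV\,nm. The matrix $K(t)$ is smooth,
symmetric and $3\times3$; all such matrices act on each electron
separately. Spin is a spectator. The evolution is unitary and preserves
the domain of the harmonic oscillator, on which the Schr\"odinger
equation holds in the strong sense \cite{Yajima}. We calculate on this
domain and extend by continuity.

Let the matrices $C(t)$ and $S(t)$ solve $\ddot C=-KC$ and
$\ddot S=-KS$, with $C(0)=\dot S(0)=1$ and $\dot C(0)=S(0)=0$. We call
the optics a relay with flight time $T$ if $S(T)=0$ and $S(t)$ is
invertible for $0<t<T$. Without interactions it forms a perfect image
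with magnification $A=C(T)$. The Wronskian
$C^{\mathsf T}\dot S-\dot C^{\mathsf T}S=1$ shows that $B=\dot S(T)$
obeys $A^{\mathsf T}B=1$.

A Penning field \cite{Brown} provides a static relay; its
single-particle revivals are well known \cite{Fernandez}. Take the
potential energy $m\omega^2(z^2-r^2/2)/2$ and a uniform axial magnetic
field with cyclotron frequency $\omega_c=\sqrt6\,\omega$. In the frame
rotating at $\omega_c/2$ the interaction is unchanged, and the squared
radial frequency is $\omega_c^2/4-\omega^2/2=\omega^2$. Hence
$K=\omega^2$, $T=\pi/\omega$ and $A=B=-1$. In the laboratory, an
entrance point $(r_0,z_0)$ is imaged to $(r_0,-z_0)$ with its azimuth
advanced by $(\sqrt{3/2}-1)\pi\approx40^\circ$, so that the image is
separated from the source.

Our first result concerns this field. We define the rms radius
$\sigma$, the energy per electron $\mathcal E$ and the Coulomb energy
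per electron $u$ by $N\sigma^2=\langle X^2\rangle$,
$N\mathcal E=\langle H\rangle$ and $Nu=\langle U\rangle$. We put
$\sigma_0=\sigma(0)$, $\bar v=\sqrt{2\mathcal E/m}$ and
\begin{equation}
L=\frac{\bar v}{\omega},\quad
\sigma_*=\frac q{\mathcal E},\quad
q=\alpha\left[\tfrac35\left(N^{2/3}-1\right)\right]^{3/2}.
\end{equation}
\emph{For every pure or mixed state of finite energy with
$\dot\sigma(0)\ge0$ and $\eta=\sigma_0/L\le1/27$, the bunch expands and
then contracts to a radius $\sigma_f$ with}
\begin{equation}
(1-3\eta)\,\sigma_f^2\le\sigma_*\sigma_f+L\,(\sigma_0-\sigma_*).
\label{eq:bound}
\end{equation}
\emph{The time $t_f$ of this focus obeys
$-5\sqrt\eta\le\omega t_f-\pi\le8\sqrt\eta$.} For small $\eta$ this
gives $\sigma_f\lesssim\sigma_*+\sqrt{L(\sigma_0-\sigma_*)}$. We will
see that energy conservation confines $\sigma$ between $\sigma_*$ and
$L$.

We begin with a lower bound on $u$, following Ref.~\cite{Lieb}. For
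densities $n\ge0$ with $\int n=N$, and any $b>0$, consider the convex
functional
\[
\frac\alpha2\iint\frac{n(x)n(x')}{|x-x'|}
+\frac{\alpha N}{2b^3}\int x^2n(x).
\]
The uniform ball of radius $b$ minimizes it, because the functional
derivative is then constant inside the ball and larger outside. The
minimum is $9\alpha N^2/10b$. Now spread each electron over a ball of
radius $\delta=bN^{-1/3}$. By Newton's theorem no pair energy
increases. The self-energies add $3\alpha N/5\delta$, and the second
moment becomes $X^2+3N\delta^2/5$. Therefore
\[
U(X)+\frac{\alpha NX^2}{2b^3}\ge
\frac{9\alpha}{10\,b}\left(N^2-N^{4/3}\right).
\]
Taking the expectation value and optimizing $b$ gives $u\ge q/\sigma$.
Since $u+m\omega^2\sigma^2/2\le\mathcal E$, we have
$\sigma_*\le\sigma\le L$.

Because $X\cdot\nabla U=-U$, the virial identity reads
\begin{equation}
m\,\frac{d^2\sigma^2}{dt^2}=4\mathcal E-4m\omega^2\sigma^2-2u.
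\label{eq:virial}
\end{equation}
Let $W=\mathcal E-m(\dot\sigma^2+\omega^2\sigma^2)/2$ be the energy not
contained in the breathing motion. The Cauchy--Schwarz inequality gives
$m^2\dot\sigma^2\le\langle P^2\rangle/N$, so $u\le W\le\mathcal E$.
Equation~(\ref{eq:virial}) becomes
\begin{equation}
m(\ddot\sigma+\omega^2\sigma)=\frac{2W-u}{\sigma},
\label{eq:envelope}
\end{equation}
and thus $\dot W=-\dot\sigma(2W-u)/\sigma$. The quantity
$J=\sigma^2W-q\sigma\ge0$ then satisfies
\begin{equation}
\frac{d}{dt}\frac J\sigma=-\dot\sigma\,(W-u),\qquad
\frac{dJ}{dt}=\dot\sigma\,(\sigma u-q).
\end{equation}
Both brackets are nonnegative. Hence $J/\sigma$ cannot grow during
expansion, and $J$ cannot grow during contraction, whatever collisions
occur. Throughout one expansion and the following contraction,
\begin{equation}
J\le L(\sigma_0\mathcal E-q),\qquad
\gamma\equiv\frac W{\mathcal E}\le\frac{\eta L^2}{\sigma^2}.
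\label{eq:J}
\end{equation}

It remains to show that this cycle takes place. Put
$\kappa=\sqrt{3\eta}\le1/3$. While $\sigma\le\kappa L$,
Eq.~(\ref{eq:virial}) and $u\le\mathcal E-m\omega^2\sigma^2/2$ give
\begin{equation}
\frac{d^2\sigma^2}{dt^2}\ge\omega^2(L^2-3\sigma^2)
\ge\tfrac23\,\omega^2L^2.
\label{eq:convex}
\end{equation}
The bunch therefore expands to $\kappa L$ within a time
$\sqrt3\,\kappa/\omega$. For $\sigma\ge\kappa L$ write
$(\omega\sigma,\dot\sigma)=\omega L\sqrt{1-\gamma}\,
(\sin\vartheta,\cos\vartheta)$ with $0<\vartheta<\pi$. From
Eq.~(\ref{eq:envelope}),
\[
\frac{\dot\vartheta}\omega=1-\frac{2W-u}{2(\mathcal E-W)}
\in\left[\frac{1-2\gamma}{1-\gamma},\,1\right].
\]
As long as $\vartheta$ has been increasing, $\dot\sigma$ has changed
sign at most once. Equation~(\ref{eq:J}) then gives $\gamma\le1/3$ and
$\dot\vartheta\ge\omega/2$. By continuity this persists until $\sigma$
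returns to $\kappa L$, which must happen before $\vartheta=\pi$. By
Eq.~(\ref{eq:convex}) the contraction ends within a further time
$\sqrt3\,\kappa/\omega$. At that moment
$W=\mathcal E(1-\sigma_f^2/L^2)\ge\mathcal E(1-3\eta)$, and the first
inequality in Eq.~(\ref{eq:J}) yields Eq.~(\ref{eq:bound}).

For the timing, note that
$\kappa\le\sin\vartheta\le\sqrt{3/2}\,\kappa$ at both ends of the
middle stage. The angle swept thus lies between $\pi-2.6\kappa$ and
$\pi-2\kappa$. In this stage $\gamma(1-\gamma)\sin^2\vartheta\le\eta$,
so $0\le\omega/\dot\vartheta-1\le9\eta/(2\sin^2\vartheta)$. The
integral of the last expression over $\vartheta$ is at most
$9\eta/\kappa=3\kappa$. Adding the three stages gives
$-2.6\kappa\le\omega t_f-\pi\le(1+2\sqrt3)\kappa$, which completes the
proof.

A cruder bound holds at the nominal time $T$ and extends to
demagnifying optics. Consider a relay with scalar $K(t)$ and
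magnification $M=|A|$, in which $S$ rises to a single maximum $S_m$.
Suppose that $K$ is constant and nonnegative until $S$ reaches
$S_0=\sqrt2\,\sigma_0/\bar v\le S_m$, with $\bar v$ evaluated at $t=0$.
Then every state of finite energy obeys
\begin{equation}
\sigma(T)^2\le\sqrt2\,M^2\sigma_0\,\bar vS_m.
\label{eq:demag}
\end{equation}
To see this we use the pseudoconformal quantity
$G=m\langle(\dot SX-SP/m)^2\rangle/2N+S^2u$, for which the equations of
motion give $\dot G=S\dot Su$. Initially $G=m\sigma_0^2/2$ and
$u\le\mathcal E$, so $G\le m\sigma_0^2$ when $S=S_0$. Since
$S^2u\le G$, the ratio $G/S$ cannot grow while $S$ rises. Afterwards
$G$ decreases. Hence
$m\sigma(T)^2/2M^2=G(T)\le m\sigma_0^2S_m/S_0$, which is
Eq.~(\ref{eq:demag}).

These bounds allow a blur proportional to $\sqrt T$. Our second result
shows that the typical blur after a long flight is much smaller. We now
set $\hbar=m=1$, fix a unit of time, and work in the momentum
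representation $P=v$, $X=i\nabla_v$. We use Derezi\'nski's theorem that
Dollard's wave operators are complete for $N$ particles with Coulomb
interactions \cite{Derezinski}. Electrons form no bound clusters, since
the virial theorem \cite{Weidmann} would require
$\langle P^2\rangle+\langle U\rangle=0$. The theorem therefore states
that for every normalized $\psi_0$ there is a normalized $\phi_+$ with
\begin{equation}
e^{itP^2/2}e^{-it(P^2/2+U)}\psi_0-e^{-iU(v)\ln t}\phi_+\to0
\label{eq:Dollard}
\end{equation}
in norm as $t\to\infty$. Here $|\phi_+(v)|^2$ is the distribution of
velocities after a free explosion.

Take any relay, isotropic or not, and stretch it according to
$K(t)=T^{-2}k(t/T)$. This leaves $A$ and $B$ unchanged. Put
$\Lambda=\ln T$ and
\begin{equation}
\Phi(v)=U(v)+U(Bv),\qquad g(v)=A\nabla\Phi(v).
\end{equation}
\emph{Fix any $\psi_0$ and any real $s$, with $s\le0$ if $N=2$. As
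$T\to\infty$, the positions measured at time $T+s\Lambda$ obey}
\begin{equation}
\frac{X}{\ln T}\ \longrightarrow\ g(v)+sBv
\label{eq:law}
\end{equation}
\emph{in distribution, with $v$ drawn from $|\phi_+|^2$. The velocities
converge in distribution to $Bv$. With probability one, all pair
separations on the right of Eq.~(\ref{eq:law}) are nonzero.} The blur
is thus of order $\ln T$, and no choice of the profile $k$ or the
defocus $s$ in this range removes it. Mixed states follow by averaging.

We prove the last assertion first. Write $v_{ij}=v_i-v_j$ and
$g_{ij}=g_i-g_j$. We have $\Phi=\sum_{i<j}f(v_{ij})$ with
$f(w)=\alpha/|w|+\alpha/|Bw|$, and homogeneity gives
\begin{equation}
Bw\cdot A\nabla f(w)=-f(w)<0.
\label{eq:Euler}
\end{equation}
For $N=2$ this implies $g_{12}+s'Bv_{12}\ne0$ for all $s'\le0$ whenever
$v_1\ne v_2$. For $N\ge3$, the vector $g_{ij}\times Bv_{ij}$ is real
analytic on the connected set of distinct velocities. It does not
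vanish identically. Indeed, choose $w\ne0$ with $Bw\perp Bv_{ij}$ and
give a third electron the velocity $v_i-\varepsilon w$. Then
$g_{ij}=\varepsilon^{-2}A\nabla f(w)+O(1)$, which for small
$\varepsilon$ has a component along $Bw$ by Eq.~(\ref{eq:Euler}). The
zeros therefore have measure zero. In both cases there is an open set
$\mathcal G$ of full measure on which $g_{ij}+s'Bv_{ij}\ne0$ for all
pairs and all $s'\le s$.

Next we construct an approximate solution. In the interaction picture
with respect to the quadratic part of Eq.~(\ref{eq:H}), the position
and momentum operators are $Z=CX+SP$ and $\Pi=\dot CX+\dot SP$, and the
state obeys $i\dot\chi=U(Z)\chi$. Choose a normalized
$\phi\in C_c^\infty(\mathcal G)$ and a time $t_0\ge3$. For
$t_0\le t\le T+s\Lambda$ define a trial path $Y$ and a scale $\ell$ by
\[
(Y,\ell)=
\begin{cases}
(Sv,\ t), & t\le T/2,\\
(Sv+\Lambda g,\ |T-t|+\Lambda), & t>T/2,
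\end{cases}
\]
and set
\begin{equation}
\tilde\chi=e^{-i\Theta}\phi,\qquad
\Theta=U(v)\ln t_0+\int_{t_0}^tU(Y)\,dt'.
\end{equation}
In the following $T$ is large. Estimates for functions of $v$ hold near
the support of $\phi$, also for each $v$-derivative, with constants
independent of $t$, $t_0$ and $T$. We cut off $Y$ and $\Theta$ smoothly
outside this region.

On the first half of the flight $S/t=1+O(t/T)$, and on the second half
$S/(t-T)=B+O(|t-T|/T)$. Both matrices have uniformly bounded inverses.
It follows that $y=Y/\ell$ stays in a fixed compact set $\mathcal K$ on
which no two electrons coincide. This is immediate for $t\le T/2$. It
also holds for $|T-t|\ge c\Lambda$ with a large constant $c$, where
$Sv$ dominates $\Lambda g$. At the remaining times
$Y/\Lambda=g+s'Bv+o(1)$ with $-c\le s'\le s$, and we use the definition
of $\mathcal G$. The same division of times gives
\[
U(Y)=
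\begin{cases}
U(v)/t+O(1/T), & t\le T/2,\\
U(Bv)/\ell+O(1/T+\Lambda/\ell^2), & t>T/2.
\end{cases}
\]
Integrating, we find $\Theta=U(v)\ln t+O(1)$ on the first half and
$\Theta=\Lambda\Phi+O(\ln\ell)$ on the second. On the second half,
moreover, $\Lambda(C-A)=O(\Lambda\ell/T)=O(\ln\ell)$, because
$(\ln\ell)/\ell$ decreases for $\ell\ge3$. At all times, therefore,
\begin{equation}
\Delta\equiv Sv+C\nabla\Theta-Y=O(\ln\ell).
\end{equation}

We now show that $Z$ may be replaced by $Y$ when it acts on
$\tilde\chi$. Put $h=(\ln\ell)/\ell$. The commuting self-adjoint
operators $\hat z=e^{i\Theta}Ze^{-i\Theta}/\ell$ have the form
$\hat z=y+Q$, where $Q=(\Delta+iC\nabla_v)/\ell$ has coefficients of
order $h$. Let $a=O(1)$ be a smooth amplitude that vanishes outside the
support of $\phi$. Duhamel's formula gives
\begin{equation}
(e^{i\xi\cdot\hat z}-e^{i\xi\cdot y})a
=i\!\int_0^1\! e^{i(1-\lambda)\xi\cdot\hat z}\,
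\xi\!\cdot\! Q\,e^{i\lambda\xi\cdot y}a\,d\lambda.
\label{eq:Duhamel}
\end{equation}
Here $\xi\cdot Q\,e^{i\lambda\xi\cdot y}a=e^{i\lambda\xi\cdot y}a_1$,
where $a_1$ consists of terms linear and quadratic in $\xi$ with
coefficients $O(h)$. A second application of the formula replaces the
integrand by $e^{i\xi\cdot y}a_1$, with a norm error
$O(h^2(1+|\xi|)^4)$. We integrate against the Fourier transform of a
fixed $F\in C_c^\infty$ and obtain
\begin{equation}
F(\hat z)a=F(y)a+\!\sum_{1\le|\beta|\le2}\!
(\partial^\beta F)(y)\,a_\beta+O(h^2)
\label{eq:expansion}
\end{equation}
in norm, with $a_\beta=O(h)$ supported in the support of $\phi$.

Choose $\zeta\in C_c^\infty$ equal to one near $\mathcal K$ and zero
near all coincidences. With $F=\zeta U$, Eq.~(\ref{eq:expansion}) and
the homogeneity of $U$ give
\[
\|[\zeta(Z/\ell)U(Z)-U(Y)]\tilde\chi\|=O(h/\ell).
\]
The rest of $U$ contains the Coulomb singularities. Since $Z$ and $\Pi$
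are canonically conjugate, Hardy's inequality gives
$\|U(Z)\psi\|\le c_N\|\Pi\psi\|$ with a constant $c_N$. Consequently
\begin{multline*}
\|U(Z)[1-\zeta(Z/\ell)]\tilde\chi\|\\
\le\frac{c_N}{\ell}\|(\nabla\zeta)(\hat z)\phi\|
+c_N\|[1-\zeta(\hat z)]a\|,
\end{multline*}
where now $a=(\dot Sv+\dot C\nabla\Theta+i\dot C\nabla_v)\phi$. This
amplitude is $O(1)$, because $\dot C=O(1/T)$ and
$\nabla\Theta=O(\Lambda)$. All derivatives of $\zeta$ vanish on
$\mathcal K$, so both terms are $O(h^2)$ by Eq.~(\ref{eq:expansion}).
Thus $\tilde\chi$ solves the Schr\"odinger equation up to an error
$O(h^2)$. By unitarity,
\begin{multline}
\|\chi(t)-\tilde\chi(t)\|\le\|\chi(t_0)-\tilde\chi(t_0)\|\\
+O\!\left(\frac{\ln^2t_0}{t_0}+\frac{\ln^2\Lambda}{\Lambda}\right).
\label{eq:error}
\end{multline}

Finally we match the two states. For fixed $t_0$ we have $K=O(T^{-2})$
on $[0,t_0]$. Duhamel's formula on the oscillator domain, followed by a
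density argument, shows that $\chi(t_0)$ converges as $T\to\infty$ to
the first term of Eq.~(\ref{eq:Dollard}) at $t=t_0$. We let first $T$
and then $t_0$ tend to infinity. The right side of
Eq.~(\ref{eq:error}) then tends to $\|\phi_+-\phi\|$, which can be made
arbitrarily small because $\mathcal G$ has full measure. At
$t=T+s\Lambda$ we have $\ell=(1+|s|)\Lambda$, $h\to0$ and
$Y/\Lambda\to g+sBv$. Equation~(\ref{eq:Duhamel}) therefore yields
\[
\langle\chi|e^{i\xi\cdot Z/\Lambda}|\chi\rangle\to
\int e^{i\xi\cdot(g+sBv)}|\phi_+(v)|^2\,dv
\]
for every $\xi$, and L\'evy's continuity theorem gives
Eq.~(\ref{eq:law}). The same step applied to
$e^{i\Theta}\Pi e^{-i\Theta}=\dot Sv+\dot C(\nabla\Theta+i\nabla_v)$
gives the velocities. This completes the proof.

In ordinary units, the Penning relay places electron $i$ at time $T$ at
\begin{equation}
x_i\simeq\frac{2\alpha}{m}\,\ln T\,
\sum_{j\ne i}\frac{v_i-v_j}{|v_i-v_j|^3}.
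\end{equation}
The emission area and duration affect this leading term only through
the final velocities, which coincidence experiments can measure
\cite{Meier}. A pair with energy $E_{\rm rel}$ in its relative motion
arrives with a separation $(\alpha/E_{\rm rel})\ln T$. For
$E_{\rm rel}=1$\,eV this amounts to 3.3\,nm per tenfold increase of the
flight time. Equation~(\ref{eq:law}) is a limit at fixed $N$. It gives
no rate of convergence and says nothing about rms values, so for
numbers at finite $T$ we rely on Eq.~(\ref{eq:bound}).

As a high-charge example we take 200 electrons with $\sigma_0=50$\,nm,
$\dot\sigma(0)\ge0$ and $\mathcal E=3$\,eV. A randomly filled ball of
this size has $u=2.66$\,eV, which leaves 0.34\,eV for random motion. A
5\,T field gives $\omega=3.59\times10^{11}$\,s$^{-1}$, $T=8.75$\,ps,
$L=2.86\,\mu$m and $\sigma_*=42.7$\,nm. For $r_0=100\,\mu$m and $z_0=0$
the electric field at the entrance is 37\,MV/m, and the nominal image
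lies $69\,\mu$m away. Without the relay, Eq.~(\ref{eq:virial}) with
$\omega=0$ shows that the radius would exceed $6\,\mu$m at time $T$.
With the relay, Eq.~(\ref{eq:bound}) gives
\begin{equation}
\sigma_f<175\,\text{nm}
\end{equation}
for every state with these parameters. If the bunch crosses the sample
at 1\,keV (18.8\,nm/fs), its rms duration, defined as length divided by
speed, is below 10\,fs. Doubling $\mathcal E$ raises the bounds to
360\,nm and 20\,fs. For comparison, the 200-electron pulses of
Ref.~\cite{Hommelhoff}, with the uniform emission assumed there, have
an rms radius of $0.7\,\mu$m and an rms duration of 19\,fs already at
the tip. Equation~(\ref{eq:bound}) also extends the spherical case of
Ref.~\cite{Luiten} to discrete electrons. A cold, randomly filled ball
has $u=(3/5)^{3/2}(N-1)\alpha/\sigma_0$ and hence
$1-\sigma_*/\sigma_0=O(N^{-2/3}+\eta^2)$. It therefore regains its
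initial radius when $1\ll L/\sigma_0\ll N^{2/3}$.

These figures are guarantees within Eq.~(\ref{eq:H}), not measurements.
The entrance bunch is an assumption. Its charge corresponds to a
surface field of about 0.3\,GV/m, below typical tip fields, but we have
not designed a gun that delivers it. We have also neglected image
charges, radiation, and distortions of the field by the gun and the
sample. We estimate, without proof, that relativistic frequency shifts
of order $4\times10^{-3}$ add several tens of nanometers in the example.
The relay does not remove the velocity spread created by the explosion,
which here corresponds to an energy spread of about 60\,eV at 1\,keV.

A first experimental test could use electron pairs, for which the
predicted blur depends only on the relative energy. At higher charge,
Eq.~(\ref{eq:bound}) identifies $\sigma_0-\sigma_*$ as the quantity
that a gun should minimize, and Eq.~(\ref{eq:demag}) shows that a
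demagnifying relay can make the image smaller than the source at the
cost of a larger velocity spread. Such foci may allow tip sources to
probe or excite small samples with many electrons in a few
femtoseconds.

\end{document}
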